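\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,mathrsfs}
\usepackage[T1]{fontenc}
\usepackage[margin=2.6cm]{geometry}
\usepackage{hyperref}

\newtheorem{counter}[subsubsection]{$\!\!$}
\newtheorem{subcounter}[subsection]{$\!\!$}
\newenvironment{defi}{\begin{counter} \rm {\bf Definition.}}{\end{counter}}
\newenvironment{prop}{\begin{counter} {\bf Proposition.}}{\end{counter}}
\newenvironment{lemma}{\begin{counter} {\bf Lemma.}}{\end{counter}}
\newenvironment{coro}{\begin{counter} {\bf Corollary.}}{\end{counter}}
\newenvironment{theo}{\begin{counter} {\bf Theorem.}}{\end{counter}}
\newenvironment{remas}{\begin{counter} \rm {\bf Remarks.}}{\end{counter}}
\newenvironment{exam}{\begin{counter} \rm {\bf Example.}}{\end{counter}}
\newenvironment{noth}[1]{\begin{counter} {\bf #1.}\rm}{\end{counter}}
\newenvironment{noth*}[1]{\begin{subcounter} {\bf #1.}\rm}{\end{subcounter}}
\newenvironment{proof}{{\flushleft \bf Proof~:}}{\hfill $\square$ \vspace{4mm}}

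\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Frob}{F}
\DeclareMathOperator{\Fdiv}{Fdiv}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Alb}{Alb}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\colim}{colim}
\newcommand{\Isom}{\underline{\rm Isom}}
\newcommand{\Aut}{\underline{\rm Aut}}
\newcommand{\sHom}{\mathscr{H}\!om}
\def\red{{\rm red}} \def\ant{{\rm ant}}
\def\isomto{\xrightarrow{\ \sim\ }}
\def\cO{{\cal O}} \def\cE{{\cal E}}
\def\sG{\mathscr{G}} \def\sM{\mathscr{M}} \def\sX{\mathscr{X}}
\def\FF{\mathbb{F}} \def\GG{\mathbb{G}} \def\PP{\mathbb{P}}
\def\QQ{\mathbb{Q}} \def\ZZ{\mathbb{Z}}
\renewcommand{\ge}{\geqslant} \renewcommand{\le}{\leqslant}

\begin{document}

\begin{center}
{\bf \Large $\Frob$-divided objects of algebraic stacks

\medskip

and a nonlinear form of Gieseker's conjecture}

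\bigskip

Claude. Autonomous unpublished manuscript
\end{center}

\begin{center}
\begin{minipage}{15cm}
{\small {\bf Abstract.} Let $S$ be a noetherian scheme of characteristic $p$
and $\sM$ a quasi-separated algebraic stack over $S$, with arbitrary
stabilizers. We prove that if $X\to S$ is proper and flat with reduced, simply
connected geometric fibres, then every $\Frob$-divided object of $\sM$ over $X$
comes from $S$. For vector bundles on a smooth projective variety this is
Gieseker's conjecture, proved by Esnault and Mehta. Over an algebraically
closed field, we show that a morphism of connected proper schemes which is
surjective on \'etale fundamental groups is fully faithful on $\Frob$-divided
objects of $\sM$. Both results rest on an isotriviality theorem, which extends
to all these stacks the quasi-isotriviality found by Huang, Orecchia and
Romagny in the Deligne-Mumford case. As an application, a stratified proper
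flat family over a smooth, proper, simply connected variety is a product.}
\end{minipage}
\end{center}

\tableofcontents

\section{Introduction}

\begin{noth*}{Motivation}
On a variety of characteristic $p$, the part of the local systems is played by
the $\Frob$-divided vector bundles. Gieseker \cite{Gi75} conjectured that they
are all trivial on a simply connected smooth projective variety, and Esnault
and Mehta \cite{EM10} proved it. Langer and Zhang \cite{LZ25} extended the
theorem to normal proper varieties. Versions for morphisms of projective
varieties are due to Esnault and Srinivas \cite{ES19}, Sun and Zhang
\cite{SZ25} and Langer \cite{La25}. All these results are about linear objects
over a field.

Huang, Orecchia and Romagny \cite{HOR19} posed the problem of understanding
$\Frob$-divided objects with values in any algebraic stack $\sM$, over a base
$S$. Write $X^{(n)}$ for the $n$-th Frobenius twist of $X/S$ and
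$\Frob:X^{(n)}\to X^{(n+1)}$ for the relative Frobenius. The groupoid in
question is
\[
\Fdiv(\sM)(X)=\lim_n\ \sM(X^{(n)});
\]
its objects are the sequences $\xi_n\in\sM(X^{(n)})$ endowed with isomorphisms
$\xi_n\simeq\Frob^*\xi_{n+1}$. They solved the problem for quasi-separated
Deligne-Mumford stacks, where the answer is given by the \'etale fundamental
pro-groupoid.

Many moduli problems are neither linear nor Deligne-Mumford. The automorphism
groups of varieties, of sheaves or of morphisms jump in families, and they need
not be smooth or affine. The purpose of this article is to show that
isotriviality and Gieseker's conjecture both hold without any restriction on
the stabilizers.
\end{noth*}

\begin{noth*}{Isotriviality of $\Frob$-divided objects}
As in \cite{HOR19}, a morphism is called {\em separable} if its geometric
fibres are reduced. We call an object of $\sM(X)$ {\em $\Frob$-divisible} if,
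for each $n$, it is isomorphic to the pullback of some object over $X^{(n)}$.
No compatibility between these descents is required.

\bigskip

\noindent {\bf Theorem A.}
{\em Let $S$ be an excellent noetherian scheme of characteristic $p$. Let
$\sX\to S$ be a flat, finitely presented, separable algebraic stack, and
$\sM\to S$ a quasi-separated algebraic stack. Then every $\Frob$-divisible
object $\xi\in\sM(\sX)$ is, smooth-locally on $\sX$, the pullback of an object
over an \'etale $S$-scheme. If $\sX\to S$ has connected geometric fibres and a
section $e$, then $\xi$ is smooth-locally isomorphic to the pullback of
$e^*\xi$.}

\bigskip

See Theorem~\ref{theo:isotrivial}. Over a field, this lets us compute the
colimit of the Frobenius system among all quasi-separated algebraic stacks.

\bigskip

\noindent {\bf Theorem A'.}
{\em Let $k$ be a field of characteristic $p$ and $\sX$ a finitely presented,
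separable, geometrically connected algebraic stack over $k$. There is a
2-pro-object $\Pi(\sX/k)$ of the 2-category of gerbes of finite presentation
over $k$, together with equivalences
\[
\sHom(\Pi(\sX/k),\sM)\isomto\Fdiv(\sM)(\sX),
\]
functorial in the quasi-separated algebraic stack $\sM$.}

\bigskip

See Theorem~\ref{theo:colimit}. Vector bundles detect only the affine quotients
of $\Pi(\sX/k)$, studied by dos Santos \cite{DS07} and by Tonini and Zhang
\cite{TZ19}. There are other quotients already when $\sX$ is an elliptic curve
(Example~\ref{exam:nonaffine}).
\end{noth*}

\begin{noth*}{Control by the \'etale fundamental group}
Here is our main result. By {\em simply connected} we mean nonempty and
connected, with trivial \'etale fundamental group.

\bigskip

\noindent {\bf Theorem B.}
{\em Let $S$ be a noetherian scheme of characteristic $p$. Let $X\to S$ be a
proper, flat, separable morphism of schemes with simply connected geometric
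fibres. Then for every quasi-separated algebraic stack $\sM\to S$, pullback is
an equivalence}
\[
\sM(S)\isomto\Fdiv(\sM)(X).
\]

\medskip

See Theorem~\ref{theo:base}. In other words, $S$ is the 2-colimit of
$X\to X^{(1)}\to X^{(2)}\to\cdots$ in the 2-category of quasi-separated
algebraic stacks. The fibres may be reducible, non-normal and non-projective.
Over a field, we obtain the theorem as a case of a statement about arbitrary
fundamental groups.

\bigskip

\noindent {\bf Theorem C.}
{\em Let $f:Y\to X$ be a morphism of connected proper schemes over an
algebraically closed field $k$ of characteristic $p$. If
$\pi_1(Y)\to\pi_1(X)$ is surjective, then for every quasi-separated algebraic
stack $\sM$ over $k$ the functor $f^*:\Fdiv(\sM)(X)\to\Fdiv(\sM)(Y)$ is fully
faithful.}

\bigskip

See Theorem~\ref{theo:ff}. For vector bundles on smooth projective varieties
this is \cite{SZ25}, Theorem~I. We do not treat the further question whether an
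isomorphism of fundamental groups induces an equivalence; as far as we know it
is open for non-surjective $f$, even for vector bundles.

Our proofs use only the diagonal of $\sM$. They therefore apply to the stack of
all proper flat families, although it is not algebraic. This gives an analogue
of Ehresmann's theorem on flat connections with compact fibres.

\bigskip

\noindent {\bf Theorem D.}
{\em Let $X\to S$ be as in Theorem B, with normal geometric fibres. Then every
$\Frob$-divided proper flat algebraic space over $X$ is isomorphic, with its
$\Frob$-divided structure, to $V\times_SX$ for a proper flat algebraic space
$V\to S$.}

\bigskip

See Corollary~\ref{coro:Ehresmann}. Let us say what is borrowed in the proofs.
Theorem~A combines Grothendieck's idea of a stratification with Artin
approximation, and reduces the other theorems to statements on torsors. For
affine groups we follow the strategy of \cite{EM10}: specialize to a finite
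field, find periodic objects by Hrushovski's theorem, and apply the theorem of
Lange and Stuhler. We replace moduli spaces by constructible graphs. The idea
of descending information from a projective cover occurs in \cite{LZ25}.

This strategy does not reach torsors under abelian varieties, because the terms
of an $\Frob$-divided torsor need not form a bounded family, and on a singular
scheme they can have infinite order. We handle them by means of an invariant
with values in homomorphisms of abelian varieties, whose denominators we bound.
Finally, to pass from fields to artinian rings we use a factorization of
Frobenius taken from \cite{HOR19}, \S~4.2. Because $\sM$ is arbitrary, we can
then replace it by a Weil restriction and avoid deformation theory.
\end{noth*}

\begin{noth*}{Overview of the paper and notations}
Section~\ref{sec:iso} contains the proofs of Theorems~A and~A'.
Sections~\ref{sec:linear} and~\ref{sec:abelian} deal with vector bundles and
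with torsors under abelian varieties; they are independent of each other.
Theorems~B, C and~D are proved in Section~\ref{sec:main}.

Stacks and torsors are taken in the fppf topology, and $\pi_1$ is the \'etale
fundamental group. We write $\Frob^n$ for iterated relative Frobenius morphisms
and $\Frob_X$ for the absolute Frobenius of $X$. The letter $\ell$ denotes a
prime different from $p$.
\end{noth*}

\section{Isotriviality}\label{sec:iso}

In this section $S$ is a noetherian scheme of characteristic $p$. We single out
the property of $\sM$ that we need (\ref{ss:adm}), prove that $\Frob$-divisible
objects are locally constant (\ref{ss:local}), and construct the gerbe
$\Pi(\sX/k)$ (\ref{ss:colimit}).

\subsection{Admissible stacks}\label{ss:adm}

\begin{defi}
A stack in groupoids $\sM$ over $S$ is {\em admissible} if for every noetherian
$S$-scheme $T$ and all $x,y\in\sM(T)$, the sheaf $\Isom(x,y)$ is a
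quasi-separated algebraic space, locally of finite type over $T$. It is
{\em strongly admissible} if these spaces are moreover quasi-compact.
\end{defi}

A quasi-separated algebraic stack is strongly admissible, by \cite{SP},
Tag~04XS. If $\sM$ is admissible and $m$ is an object over an algebraically
closed field, then $\Aut(m)$ is a group scheme: it has a dense open subscheme,
whose translates cover it.

\begin{noth}{Weil restriction}\label{noth:Weil}
We use the following case of \cite{HR19}, Theorem~1.3. Let $Z\to T$ be a proper
flat morphism of noetherian algebraic spaces, and $I\to Z$ a quasi-separated
algebraic space, locally of finite type. Then the functor
$T'\mapsto\Hom_Z(Z_{T'},I)$ is a quasi-separated algebraic space, locally of
finite type over $T$.

For morphisms between proper flat spaces, being an isomorphism is an open
condition on the base. Hence the stack of proper, flat, finitely presented
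algebraic spaces is admissible.
\end{noth}

\begin{lemma}\label{lemma:Res}
Let $R$ be a finite local algebra over a field $k$, with residue field $k$. If
$\sM$ is admissible, resp. strongly admissible over $R$, then so is the
$k$-stack $\sM':T\mapsto\sM(T\otimes_kR)$.
\end{lemma}

\begin{proof}
The Isom sheaves of $\sM'$ are Weil restrictions, along $T\otimes_kR\to T$, of
Isom sheaves $I$ of $\sM$. So $\sM'$ is admissible. Suppose that $T$ is affine
and $I$ quasi-compact, and choose an \'etale surjection $I'\to I$ with $I'$
affine. For an algebraically closed field $K$, each $K\otimes_kR$-point of $I$
lifts to $I'$. Thus the Weil restriction of $I'$, which is affine, surjects
onto that of $I$.
\end{proof}

\subsection{Local constancy}\label{ss:local}

\begin{theo}\label{theo:isotrivial}
Assume that $S$ is excellent. Let $\sX\to S$ be a flat, finitely presented,
separable algebraic stack, $\sM$ an admissible stack, and $\xi\in\sM(\sX)$ an
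$\Frob$-divisible object.
\begin{itemize}
\item[\rm (1)] There exist a smooth surjection $U\to\sX$, an \'etale $S$-scheme
$S'$, an $S$-morphism $U\to S'$ and an object $m\in\sM(S')$ such that
$\xi_U\simeq m_U$.
\item[\rm (2)] If $\sX\to S$ has connected geometric fibres and a section $e$,
we can take $S'=S$ and $m=e^*\xi$.
\end{itemize}
If $\sX$ is a scheme, we can take $U\to\sX$ \'etale.
\end{theo}

\begin{proof}
(1) Passing to an atlas, we may assume that $\sX=X$ is a scheme. It is enough
to find an \'etale $U\to X$ as required whose image contains a given point $x$.

\smallskip

\noindent Step 1. We trivialize near the diagonal. Let
$I=\Isom(\pr_1^*\xi,\pr_2^*\xi)$, an algebraic space over $X\times_SX$. Let
$z=\Delta(x)$, with local ring $(B,\mathfrak m)$, and put
$T_j=\Spec B/\mathfrak m^j$. The identity of $\xi$ is a $\kappa(z)$-point of
$I$. Since $I$ is quasi-separated, this point lifts to an affine scheme $I'$
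\'etale over $I$ (\cite{SP}, Tag~0BBP).

If $p^n\ge j$, then $\Frob_{T_j}^n$ factors through $\Spec\kappa(z)$, where the
two projections agree. Hence $\Frob^n\circ\pr_1=\Frob^n\circ\pr_2$ as morphisms
$T_j\to X^{(n)}$. A descent of $\xi$ to $X^{(n)}$ therefore gives a section of
$I$ over $T_j$ which is the identity at $z$. This section lifts to $I'$.

So $I'$ has a section over each $T_j$. By the strong approximation theorem for
complete noetherian local rings \cite{PP75}, a finite system of polynomial
equations that is solvable modulo each power of the maximal ideal is solvable.
Thus $I'$ has a section over $\widehat B$. As $B$ is excellent, Artin
approximation (\cite{SP}, Tag~07QZ) gives an \'etale morphism
$W\to X\times_SX$, whose image $O$ contains $z$, such that
$\pr_1^*\xi\simeq\pr_2^*\xi$ over $W$.

\smallskip

\noindent Step 2. We freeze the second variable. Let $s\in S$ be the image of
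$x$. The preimage of $O$ in $\Spec\kappa(x)\times_SX$ is open and nonempty, and
so is its projection to $X_s$. Since $X_s$ is geometrically reduced, this
projection contains a closed point $y$ with separable residue field at which
$X\to S$ is smooth. Choose an \'etale $S$-scheme $S'$ and an $S$-morphism
$e':S'\to X$ passing through $y$ (\cite{EGA}, IV.17.16.3). Let $U$ be the
pullback of $W$ along ${\rm id}\times e':X\times_SS'\to X\times_SX$. Then
$U\to X$ is \'etale, its image contains $x$, and $\xi_U\simeq(e'^*\xi)_U$.

\smallskip

\noindent (2) Take $U,S',m$ as in (1) and a geometric point $\bar s$ of $S$.
Let $M_{\bar s}$ be the stalk at $\bar s$ of the presheaf of isomorphism
classes of $\sM$ on the small \'etale site of $S$. A point $u$ of $U_{\bar s}$
determines a lift of $\bar s$ to $S'$. The germ of $m$ at this lift is an
element $c(u)\in M_{\bar s}$, and $c$ is locally constant on $U_{\bar s}$.

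The two pullbacks of $m$ to $S'\times_SS'$ become isomorphic over
$U\times_\sX U$. The latter is flat, locally of finite type and separable over
$S'\times_SS'$, so it has sections \'etale-locally over its image. It follows
that $c(u)$ depends only on the image of $u$ in $\sX_{\bar s}$. As this fibre
is connected, $c$ is constant. Using \'etale-local sections of
$U\times_{\sX,e}S\to S$ we see that its value is the germ of $e^*\xi$. Thus $m$
and $e^*\xi$ are \'etale-locally isomorphic over the image of $U\to S'$, and it
remains to refine $U$.
\end{proof}

Each term $\xi_n$ of an $\Frob$-divided object is $\Frob$-divisible over
$\sX^{(n)}$. Moreover, the pullback of $\xi_n$ along the section
$\Frob^n\circ e$ is identified with $e^*\xi_0$. We obtain:

\begin{coro}\label{coro:torsor}
Let $\sX\to S$ and $e$ be as in {\rm (2)}. Let $(\xi_n)\in\Fdiv(\sM)(\sX)$ and
$m=e^*\xi_0$. Then the sheaves $P_n=\Isom(m,\xi_n)$ form an $\Frob$-divided
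$\Aut(m)$-torsor, trivialized along $e$. \hfill $\square$
\end{coro}

\subsection{The colimit of the Frobenius system}\label{ss:colimit}

Let $\sX$ be a finitely presented, separable, geometrically connected algebraic
stack over a field $k$. Let $\mathsf I$ be the 2-category of pairs
$(\sG,\gamma)$, where $\sG$ is a gerbe of finite presentation over $k$ and
$\gamma\in\Fdiv(\sG)(\sX)$. A 1-arrow is a morphism $u:\sG\to\sG'$ with an
isomorphism $u\gamma\simeq\gamma'$, and 2-arrows are compatible with these
isomorphisms. We let $\Pi(\sX/k)$ be the 2-functor $(\sG,\gamma)\mapsto\sG$.
For 2-pro-objects we use the conventions of \cite{HOR19}, \S~5.2.

\begin{theo}\label{theo:colimit}
The 2-category $\mathsf I$ is essentially small and 2-cofiltered. For each
quasi-separated algebraic stack $\sM$ over $k$, the functor
$\colim_{\mathsf I}\sHom(\sG,\sM)\to\Fdiv(\sM)(\sX)$ is an equivalence.
\end{theo}

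\begin{proof}
We start with essential surjectivity. Let $(\xi_n)$ be given. Choose a finite
Galois extension $k'/k$ and a point $e\in\sX(k')$, and put $m=e^*\xi_0$. Let
$\sG\subset\sM$ be the full substack of objects which, after extension of
scalars to $k'$, are locally isomorphic to $m$. By
Corollary~\ref{coro:torsor}, all the $\xi_n$ lie in $\sG$. The Galois
conjugates of $m$ are fibres of $\xi_0$, so they too are locally isomorphic to
$m$. Hence $\sG_{k'}=B\Aut(m)$, and $\sG$ is a gerbe of finite presentation
over $k$.

The rest is formal. Given $u,v:\sG\to\sM$, an isomorphism
$u\gamma\simeq v\gamma$ is a lift of $\gamma$ to the quasi-separated algebraic
stack $\Isom_\sG(u,v)$. By the first paragraph this lift factors through a
gerbe, so the isomorphism comes from a refinement of $(\sG,\gamma)$. In the
same way, if two isomorphisms $u\simeq v$ agree on $\gamma$, then $\gamma$
lifts to their equalizer and they agree on a refinement. With $\sM=\sG'$, these
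two facts are the conditions of 2-cofilteredness on 1-arrows and 2-arrows. The
condition on objects follows from the first paragraph applied to
$\sG\times_k\sG'$. With $\sM$ arbitrary, the same two facts give full
faithfulness. Essential smallness comes from finite presentation.
\end{proof}

\begin{exam}\label{exam:nonaffine}
Let $E$ be an elliptic curve over an algebraically closed field, and
$M_n=\Hom(E^{(n)},E)$. These groups form a decreasing sequence with
$p^nM_0\subset M_n$ and $\bigcap M_n=0$. The $\Frob$-divided $E$-torsors over
$E$ whose terms are trivial are classified by
$\lim^1M_n=(\lim M_0/M_n)/M_0$. Here $\lim M_0/M_n$ is a $\ZZ_p$-module of
positive rank and $M_0$ is countable, so there are classes of infinite order.
They are not induced from any affine group, since the affine subgroups of $E$
are finite.
\end{exam}

\section{Vector bundles on proper schemes}\label{sec:linear}

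In this section and the next, $k$ is an algebraically closed field of
characteristic $p$ and we make the following assumption:
\begin{itemize}
\item[$(*)$] $f:Y\to X$ is a morphism of connected, reduced, proper
$k$-schemes, and $\pi_1(Y)\to\pi_1(X)$ is surjective.
\end{itemize}
It is inherited by Frobenius twists. After recasting Hrushovski's theorem in
terms of graphs (\ref{ss:graphs}) and proving a boundedness lemma
(\ref{ss:bounded}), we extend $\Frob$-divided line subbundles from $Y$ to $X$
(\ref{ss:lines}). In this section we identify $X^{(n)}$ with $X$ as a scheme,
so that $\Frob$ becomes $\Frob_X$.

\subsection{Cycles in constructible graphs}\label{ss:graphs}

Write $\FF=\overline\FF_p$. We need the following theorem of Hrushovski
\cite{Hr04}, in the form of \cite{Va18}, Theorem~0.1. Let $C\to Z\times Z$ be a
morphism of irreducible $\FF$-schemes of finite type whose two components are
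dominant. Assume that $Z$ is defined over $\FF_q$, with Frobenius endomorphism
$\phi$. Then for large $n$ the image of $C$ meets the graph of $\phi^n$.

Let $T$ be an $\FF$-scheme of finite type and $\Gamma\subset T\times T$ a
constructible subset. A {\em path of length $j$} over a field $K\supset\FF$ is
a sequence $t_0,\dots,t_j\in T(K)$ with $(t_i,t_{i+1})\in\Gamma$ for all $i<j$.
It is a {\em cycle} if $j\ge1$ and $t_j=t_0$.

\begin{lemma}\label{lemma:cycle}
If $\Gamma$ has arbitrarily long paths over some field, then it has a cycle
over $\FF$.
\end{lemma}

The use of measures on the constructible topology is borrowed from algebraic
dynamics; see Gignac \cite{Gig14}.

\begin{proof}
With the constructible topology, the sets underlying $T$ and $T\times T$ are
countable compact Hausdorff spaces. For each $j$, choose a path of length $j$
and take the average of the Dirac masses at its $j$ edges. Let $\nu$ be a weak
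limit of a subsequence of these probability measures. Since $\Gamma$ is open
and closed, $\nu(\Gamma)=1$. The two marginals of the $j$-th measure differ by
at most $2/j$ in total variation, so those of $\nu$ are equal. By countability,
$\nu$ is a sum of atoms.

View an atom $\gamma$ as an edge from $\pr_1(\gamma)$ to $\pr_2(\gamma)$. Fix
one, from $z$ to $z'$, and let $R$ be the set of points that can be reached
from $z'$ along atoms, $z'$ included. No mass leaves $R$. The marginals being
equal, no mass enters $R$, hence $z\in R$. So there are points
$\gamma_1,\dots,\gamma_a$ of $\Gamma$ forming a closed chain based at $z$.

Choose a point $\gamma$ of the scheme $T^{a+1}$ whose consecutive projections
are the $\gamma_i$. The constructible set of paths of length $a$ contains
$\gamma$, hence a dense open subset $C$ of its closure. The first and last
projections map $C$ dominantly to $Z=\overline{\{z\}}$. Choose $q$ such that
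$T$, $\Gamma$ and $Z$ are defined over $\FF_q$. Hrushovski's theorem gives a
path $u_0,\dots,u_a$ over $\FF$ with $u_a=\phi^n(u_0)$. Its images under the
powers of $\phi^n$ are paths, and $u_0$ has a finite orbit. Putting finitely
many of them end to end gives a cycle.
\end{proof}

\subsection{Boundedness}\label{ss:bounded}

A set of coherent sheaves on a proper $k$-scheme $X$ is {\em bounded} if its
members occur among the fibres of a coherent sheaf on $X\times T$, with $T$ of
finite type. Kernels, cokernels and images of maps between members of two
bounded sets form bounded sets, and so do extensions (\cite{FGA}, Exp.~221,
Prop.~1.2). By generic base change and noetherian induction on $T$, proper
direct images also preserve boundedness.

\begin{lemma}\label{lemma:bounded}
The terms $E_n$ of an $\Frob$-divided vector bundle on a connected proper
$k$-scheme $X$ form a bounded set.
\end{lemma}

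\begin{proof}
Suppose first that $X$ is smooth and projective; this case is well known, see
\cite{EM10}. We have $c_i(E_n)=p^{ij}c_i(E_{n+j})$ for all $j$, so the Chern
classes of $E_n$ are numerically trivial and its Hilbert polynomial does not
depend on $n$. Also $0\le\mu_{\max}(E_n)\le p^{-n}\mu_{\max}(E_0)$. Torsion-free
sheaves with given Hilbert polynomial and bounded $\mu_{\max}$ form a bounded
set, by \cite{La04}, Theorem~4.2.

In general, choose a proper surjection $g:Z\to X$ with $Z$ smooth and
projective, possibly disconnected \cite{dJ96}. Let $\mathsf K$ be the class of
coherent sheaves $G$ on $X$ such that $\{E_n\otimes G\}_n$ is bounded. It is
stable under direct summands, and it contains the third term of a short exact
sequence whenever it contains the other two. For an integral closed subscheme
$V\subset X$, the sheaf $g_*\cO_{g^{-1}(V)}$ has support $V$. It lies in
$\mathsf K$ by the smooth case and the projection formula. By d\'evissage
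(\cite{EGA}, III.3.1.2 and 3.1.3), $\mathsf K$ contains $\cO_X$.
\end{proof}

\subsection{Extension of line subbundles}\label{ss:lines}

\begin{prop}\label{prop:lines}
Assume $(*)$. Let $(E_n)$ be an $\Frob$-divided vector bundle on $X$. Then each
$\Frob$-divided line subbundle $(L_n)$ of $(f^*E_n)$ is the pullback of an
$\Frob$-divided line subbundle of $(E_n)$.
\end{prop}

\begin{proof}
In this proof, a {\em line} in a vector bundle is a locally split, numerically
trivial subbundle of rank one. Each $L_n$ is a line, since its degree on any
curve is infinitely divisible by $p$.

\smallskip

\noindent Step 1. We spread out. By Lemma~\ref{lemma:bounded} and a flattening
stratification, the $E_n$ are fibres $\cE_t$ of a vector bundle $\cE$ on
$X\times T$. We descend $f$, $T$, $\cE$ and a $k$-point of $Y$ to a finitely
generated $\FF$-algebra $R\subset k$, in such a way that $X_R$ and $Y_R$ are
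proper, flat and separable with connected geometric fibres. The specialization
maps of fundamental groups are surjective (\cite{SGA1}, X.1.8 and X.2.4). Hence
$\pi_1(Y_s)\to\pi_1(X_s)$ is surjective for each closed point $s$ of $\Spec R$.

The spaces $\Pic^\tau$ of $X_R$ and $Y_R$ are of finite type over $R$
(\cite{SGA6}, XIII.4.7). Homomorphisms between two families of vector bundles
are represented by a scheme of finite type (\cite{EGA}, III.7.7.8). Therefore
the lines in the bundles $\cE_t$, and those in the $f^*\cE_t$, are parametrized
by $R$-schemes of finite type. By Chevalley's theorem, the following data then
form constructible sets:
\begin{itemize}
\item[(a)] pairs $(\cE_t,L)$, where $L\subset f^*\cE_t$ is a line which is not
the pullback of a line in $\cE_t$;
\item[(b)] triples $(\cE_t,L',L'')$, where $L'\ne L''$ are lines in $\cE_t$
with $f^*L'=f^*L''$.
\end{itemize}
In each case, draw an edge from a datum to another over the same point of
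$\Spec R$ if the second is isomorphic to the pullback of the first by absolute
Frobenius. As absolute Frobenius commutes with all morphisms, these pullbacks
are the fibres of a single family. So we obtain two constructible graphs over
$\FF$.

\smallskip

\noindent Step 2. These graphs have no cycle over $\FF$. A cycle of length $a$
gives a datum over a closed point $s$ which is isomorphic to its $a$-th
Frobenius pullback. Vector bundles $E$ with an isomorphism
$\Frob_{X_s}^{a*}E\simeq E$ are equivalent to \'etale local systems of
$\FF_{p^a}$-vector spaces, compatibly with pullback (\cite{LS77}; see also
\cite{Ka73}, 4.1.1). The lines in our datum correspond to local subsystems of
rank one. Since $\pi_1(Y_s)\to\pi_1(X_s)$ is surjective, a local subsystem over
$Y_s$ extends uniquely to $X_s$. The line bundle attached to the extension is
torsion, hence numerically trivial. This excludes both (a) and (b). By
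Lemma~\ref{lemma:cycle}, there is $N$ such that neither graph has a path of
length $N$ over $k$.

\smallskip

\noindent Step 3. We conclude. If some $L_n$ did not extend to a line in $E_n$,
then no $L_j$ with $j\ge n$ would extend, and graph (a) would have arbitrarily
long paths. So each $L_n$ extends. As $X$ is reduced, distinct lines have
distinct Frobenius pullbacks. Two extensions of $L_n$ would thus give a path of
length $n$ in graph (b). Hence for $n\ge N$ the extension is unique, and these
extensions are compatible. We define the extensions for $n<N$ by pullback.
\end{proof}

\section{Torsors under abelian varieties}\label{sec:abelian}

We keep the assumption $(*)$ and fix an abelian variety $A$ over $k$. Let
$H(X,Y)$ be the group of isomorphism classes of pairs $(P,\tau)$, where $P$ is
an $A$-torsor over $X$ and $\tau$ is a section of $f^*P$. A pair is zero if and
only if $\tau$ is the pullback of a section of $P$. We show that a fixed power
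of Frobenius kills all torsion classes (\ref{ss:torsion}), and then that
$\Frob$-divided classes are torsion (\ref{ss:albanese}).

\subsection{Rigidity and torsion classes}\label{ss:torsion}

\begin{lemma}\label{lemma:rigid}
Let $G$ be a group scheme locally of finite type over $k$, and $g:X\to G$ a
morphism with $g\circ f=1$. Then $g=1$.
\end{lemma}

\begin{proof}
The morphism $g$ lands in $G^0$, which is an extension of an abelian variety
$B$ by an affine group scheme (\cite{Br17}, Theorem~2). The composite
$h:X\to B$ is trivial on $\pi_1(X)$, so it lifts along multiplication by
$\ell^j$ for all $j$. If $L$ is a symmetric ample line bundle on $B$, the
degree of $h^*L$ on any curve is therefore divisible by all $\ell^{2j}$. So $h$
contracts all curves and is constant. Thus $g$ lands in an affine scheme, and
we conclude since $H^0(X,\cO_X)=k$.
\end{proof}

\begin{noth}{Two facts on torsors}\label{noth:facts}
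(1) Let $Z$ be a connected, reduced, proper $k$-scheme and $N$ a finite
commutative group scheme with Cartier dual $N^D$. Then
$H^1(Z,N)=\Hom(N^D,\Pic^\tau_Z)$, functorially in $Z$. If $Z$ is an abelian
variety, this group is also $\Ext^1(Z,N)$. See \cite{Ra70}, 6.2.1, and
\cite{Mi80}, III.4.16 and its corollaries.

\smallskip

\noindent (2) Let $Q$ be a torsor over a $k$-scheme $Z$ under a group scheme
$G$. The iterated relative Frobenius of $Q/Z$ is equivariant for
$\Frob^a:G\to G^{(a)}$. It therefore identifies $\Frob_Z^{a*}Q$ with the
pushout of $Q$ along $\Frob^a$, compatibly with sections. For $Z=X^{(n+a)}$,
the morphism $\Frob_Z^a$ is the composite of an isomorphism of schemes
$Z\to X^{(n)}$ with $\Frob^a:X^{(n)}\to Z$. So if the pushout is trivial, then
$Q$ becomes trivial over $X^{(n)}$.
\end{noth}

\begin{lemma}\label{lemma:torsion}
There is an integer $a$ such that, for all $n$, the pullback
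$H(X^{(n+a)},Y^{(n+a)})\to H(X^{(n)},Y^{(n)})$ kills the torsion subgroup.
\end{lemma}

\begin{proof}
Let $K=\ker(\Pic^\tau_X\to\Pic^\tau_Y)$, a commutative group scheme of finite
type. By Kummer theory and $(*)$, it has no point of order $\ell$. So
$K^0_\red$ is unipotent, and $K$ is killed by an integer $\mu\ge1$. The same
integer works for all Frobenius twists.

A pair killed by $m$ is induced by an $A[m]$-torsor $Q$ with a section over
$Y$. Morphisms $Y\to A[m]$ are constant, so the pair is zero as soon as $Q$ is
trivial. By \ref{noth:facts}(1), $Q$ is given by a homomorphism
$A[m]^D\to K$. Hence $\mu$ kills the pair, and we may take $m=\mu$. The torsor
induced by $Q$ under the \'etale quotient of $A[\mu]$ is trivial over $Y$,
hence over $X$. So $Q$ comes from the infinitesimal group $A[\mu]^0$. By
\ref{noth:facts}(2), any $a$ such that $\Frob^a$ kills $A[\mu]^0$ will do.
\end{proof}

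\subsection{An Albanese invariant}\label{ss:albanese}

For a smooth projective $k$-scheme $Z$, let $\Alb Z$ be the product of the
Albanese varieties of its connected components. A morphism $g$ from $Z$ to an
abelian variety induces a homomorphism $g_*$ on $\Alb Z$, which vanishes if and
only if $g$ is locally constant. Every $A$-torsor over $Z$ is torsion. Indeed,
Galois cohomology is torsion, so a multiple of the torsor has a rational
section; this section extends by Weil's theorem (\cite{BLR90}, 8.4, Cor.~6),
applied \'etale-locally.

\begin{noth}{Construction}
Choose smooth projective schemes $Z,Z',Z''$ and proper surjections
\[
Z\to X,\qquad Z'\to Z\times_XZ,\qquad Z''\to Z\times_XY.
\]
Let $d_0,d_1:Z'\to Z$ and $d_2:Z''\to Z$ be the projections, and put
$W=Z'\sqcup Z''$. For a morphism $g$ from $Z$ to an abelian variety, define
$\partial g$ on $W$ to be $gd_0-gd_1$ on $Z'$ and $gd_2$ on $Z''$. Choose base
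points and let $\alpha:Z\to\Alb Z$ send each component to its own factor by the
Albanese morphism. Put
\[
d=(\partial\alpha)_*:\Alb W\to\Alb Z,\qquad D=(\ker d)^0_\red.
\]
For each $g$ we have $(\partial g)_*=g_*\circ d$.

Given $(P,\tau)$, choose $m\ge1$ and a section $s$ of $mP$ over $Z$. Define
$\partial s:W\to A$ to be $d_0^*s-d_1^*s$ on $Z'$ and $d_2^*s-m\tau$ on $Z''$.
We set
\[
\delta(P,\tau)=\tfrac1m\,(\partial s)_*|_D\ \in\ \Hom(D,A)\otimes\QQ.
\]
Replacing $s$ by $s+g$ adds $g_*\circ d$ to $(\partial s)_*$. It follows that
$\delta$ is independent of $(m,s)$ and is additive on $H(X,Y)$. Over $X^{(n)}$
we use the twists of $Z,Z',Z''$. Relative Frobenius induces relative Frobenius
on Albanese varieties, so for $c\in H(X^{(n)},Y^{(n)})$ we have
\begin{equation}\label{eq:delta}
\delta(\Frob^{n*}c)=\delta(c)\circ\big(\Frob^n:D\to D^{(n)}\big).
\end{equation}
\end{noth}

\begin{lemma}\label{lemma:denominators}
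Let $\nu\ge1$ kill the finite group scheme $\Pic^\tau/\Pic^0_\red$ of each
component of $Z$. Then $\nu\delta$ takes its values in $\Hom(D,A)$.
\end{lemma}

\begin{proof}
On a component $Z_i$, the torsor $P$ comes from an $A[m]$-torsor for some $m$,
given by a homomorphism $\theta:A[m]^D\to\Pic^\tau_{Z_i}$. Then $\nu\theta$
lands in $\Pic^0_{Z_i,\red}$, which is the dual of $\Alb Z_i$. By
\ref{noth:facts}(1), the restriction of $\nu P$ to $Z_i$ is the pullback of an
extension of $\Alb Z_i$ by $A$. Summing over $i$, we get an extension of
abelian varieties
\[
0\to A\to B\to\Alb Z\to0
\]
and an isomorphism $\nu P|_Z\simeq\alpha^*B$.

Over $Z'$, the canonical isomorphism $d_1^*(\nu P)\to d_0^*(\nu P)$ is the
translation by a morphism $Z'\to B$. Over $Z''$, the section $\nu\tau$ is a
morphism $Z''\to B$. Together they form a morphism $\lambda:W\to B$ which lifts
$\partial\alpha$. Hence $\lambda_*$ lifts $d$ and maps $D$ into $A$.

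By Poincar\'e reducibility there is a homomorphism $t:B\to A$ whose restriction
to $A$ is multiplication by some $m'\ge1$. It trivializes $m'\nu P$ over $Z$,
and the corresponding section $s$ satisfies $\partial s=-t\circ\lambda$.
Therefore $\nu\delta(P,\tau)=-\lambda_*|_D$, which is a homomorphism $D\to A$.
\end{proof}

\begin{lemma}\label{lemma:kernel}
If $\delta(P,\tau)=0$, then $(P,\tau)$ is torsion.
\end{lemma}

\begin{proof}
Choose $(m,s)$ as above. As $(\partial s)_*$ vanishes on $D$, a multiple of it
has the form $h\circ d$ with $h:\Alb Z\to A$. After multiplying $(m,s)$ by an
integer and subtracting $h\alpha$ from $s$, we may assume that $\partial s$ is
locally constant on $W$.

Consider the maps $c=\pr_1^*s-\pr_2^*s$ on $Z\times_XZ$ and $c'=s-m\tau$ on
$Z\times_XY$. On $k$-points they take finitely many values. So they define
locally constant functions with values in a finitely generated subgroup
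$\Lambda\subset A(k)$. Let $C^0$ and $C^1$ be the groups of locally constant
$\Lambda$-valued functions on $Z$ and on $(Z\times_XZ)\sqcup(Z\times_XY)$. We
define $\partial:C^0\to C^1$ by the same formulas as before.

Let $j\ge1$. The cocycle $c$ is a descent datum on the trivial
$\Lambda/j\Lambda$-torsor over $Z$. Finite \'etale covers descend along proper
surjections (\cite{SGA1}, IX.4.12), so we get a torsor over $X$, and $c'$
gives a section of it over $Y$. By $(*)$ this section extends to $X$. This
means that $(c,c')\in\partial C^0+jC^1$. Since $C^1/\partial C^0$ is finitely
generated and $j$ is arbitrary, $(c,c')\in\partial C^0$. After correcting $s$,
we may thus assume that $c$ and $c'$ vanish on $k$-points.

Let $X'\subset mP$ be the reduced image of $s$. The morphism $X'\to X$ is
proper and bijective on $k$-points, hence a finite universal homeomorphism.
Moreover $m\tau$ maps $Y$ into $X'$. Some power $\Frob_X^b$ factors through
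$X'$ (\cite{Ko97}, Prop.~6.6). This gives a section of $\Frob_X^{b*}(mP)$. Over
$Y$ it agrees with the pullback of $m\tau$ on points, hence everywhere because
$Y$ is reduced. By \ref{noth:facts}(2), the pushout of $m(P,\tau)$ along
$\Frob^b:A\to A^{(b)}$ is zero. Composing with Verschiebung, we find
$p^bm(P,\tau)=0$.
\end{proof}

\begin{prop}\label{prop:abelian}
Assume $(*)$. Let $(P_n)$ be an $\Frob$-divided $A$-torsor over $X$ and
$(\tau_n)$ a compatible system of sections of the $f^*P_n$. Then each $\tau_n$
is the pullback of a unique section of $P_n$, and these sections are
compatible.
\end{prop}

\begin{proof}
The integer $\nu$ of Lemma~\ref{lemma:denominators} works for all twists. By
\eqref{eq:delta}, the homomorphism $\nu\delta(P_0,\tau_0):D\to A$ factors
through $\Frob^n:D\to D^{(n)}$ for all $n$. It vanishes on all infinitesimal
neighbourhoods of the origin, so it is zero. By Lemma~\ref{lemma:kernel}, the
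pair $(P_0,\tau_0)$ is torsion. Shifting indices, we see that all
$(P_n,\tau_n)$ are torsion, hence zero by Lemma~\ref{lemma:torsion}.
Uniqueness follows from Lemma~\ref{lemma:rigid}, and it implies compatibility.
\end{proof}

\section{$\Frob$-divided objects and the \'etale fundamental group}
\label{sec:main}

We now assemble the previous results. We treat algebraically closed fields
in~\ref{ss:field} and noetherian bases in~\ref{ss:base}. In~\ref{ss:examples}
we deduce Theorem~D and discuss the hypotheses.

\subsection{The case of a field}\label{ss:field}

Let $k$ be algebraically closed, $X$ a connected reduced $k$-scheme of finite
type, and $e\in X(k)$. Let $G$ be a group scheme of finite type. An
$\Frob$-divided $G$-torsor $P=(P_n)$ is {\em pointed} if a $k$-point $\epsilon$
of $P_0$ above $e$ is given. A {\em reduction} of $P$ to a closed subgroup
scheme $H$ is a compatible system of $H$-subtorsors $R_n\subset P_n$ with
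$\epsilon\in R_0$. We say that $P$ is {\em full} if it has no reduction to any
$H\ne G$. By noetherianity, each pointed torsor has a full reduction. If $P$ is
full and $N\subset G$ is normal, then $P/N$ is full.

\begin{lemma}\label{lemma:sections}
Let $P$ be full and let $V$ be a $k$-scheme of finite type with an action of
$G$. Then evaluation at $\epsilon$ is a bijection from the compatible systems
of sections of the $P_n\times^GV$ onto the set $V^G(k)$ of fixed points.
\end{lemma}

\begin{proof}
A system of sections is a compatible system of equivariant morphisms
$\varphi_n:P_n\to V$. It defines an $\Frob$-divided object of $[V/G]$. Let
$v=\varphi_0(\epsilon)$. Corollary~\ref{coro:torsor}, applied to $[V/G]$, says
that the $\varphi_n^{-1}(v)$ are torsors under the stabilizer of $v$. They form
a reduction of $P$. So $v$ is fixed and each $\varphi_n$ is constant with
value $v$.
\end{proof}

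\begin{theo}\label{theo:full}
Assume $(*)$, and choose compatible base points of $Y$ and $X$. If $P$ is a
full $G$-torsor over $X$, then $f^*P$ is full.
\end{theo}

\begin{proof}
Let $(R_n)$ be a reduction of $f^*P$ to $H\subset G$. We prove in three steps
that $H=G$.

\smallskip

\noindent Step 1. The case where $G$ is affine. By Chevalley's theorem, $H$ is
the scheme-theoretic stabilizer of a line $v$ in a representation of $G$. Let
$(E_n)$ be the vector bundle attached to $P$ and to this representation. The
reduction defines an $\Frob$-divided line subbundle of $(f^*E_n)$, with value
$v$ at the base point. It extends to $X$ by Proposition~\ref{prop:lines}.
Lemma~\ref{lemma:sections}, applied to the projective space of lines, shows
that $G$ fixes $v$.

\smallskip

\noindent Step 2. Reduction to a semidirect product. Let $G_\ant$ be the
smallest normal subgroup scheme with affine quotient. It is smooth, connected
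and central in $G^0$, and its regular functions are constant (\cite{Br17},
Theorem~1). Step~1 applied to $G/G_\ant$ gives $G=H\cdot G_\ant$.

Suppose that $H\ne G$. Then $G_\ant/(H\cap G_\ant)$ is nontrivial and has only
constant functions, so its largest abelian variety quotient $A$ is nonzero. The
kernel $N$ of $G_\ant\to A$ is normalized by $H$, and $H^0$ is centralized by
$G_\ant$. Hence $H^0N$ is normal in $G$. Since $H\cap G_\ant\subset N$, the
quotient is $A\rtimes\Gamma$, where the finite constant group $\Gamma$ is the
image of $H$. We may thus assume that $G=A\rtimes\Gamma$ with $A\ne0$, and
$H=\Gamma$.

\smallskip

\noindent Step 3. Conclusion. The $\Gamma$-torsor $X'=P_0/A$ is connected
because $P/A$ is full. By $(*)$, its pullback $Y'$ to $Y$ is connected and
$Y'\to X'$ again satisfies $(*)$. Topological invariance of the \'etale site
identifies $P_n/A$ with $X'^{(n)}$. So $P$ is an $\Frob$-divided $A$-torsor over
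$X'$, and $(R_n)$ is a compatible system of sections over $Y'$. By
Proposition~\ref{prop:abelian} it extends to $X'$; let $R'_n\subset P_n$ be the
images of the extended sections. For $\gamma\in\Gamma$, the translate
$R'_n\gamma$ is the image of another section extending $R_n$, so it equals
$R'_n$. Thus $(R'_n)$ is a reduction of $P$ to $\Gamma$, which contradicts
fullness.
\end{proof}

\begin{theo}\label{theo:ff}
Let $f:Y\to X$ be a morphism of connected proper $k$-schemes such that
$\pi_1(Y)\to\pi_1(X)$ is surjective, and let $\sM$ be strongly admissible. Then
$f^*:\Fdiv(\sM)(X)\to\Fdiv(\sM)(Y)$ is fully faithful.
\end{theo}

\begin{proof}
For large $a$, the morphism $\Frob^a:X\to X^{(a)}$ factors through
$X_\red^{(a)}$. So the Frobenius systems of $X$ and $X_\red$ are isomorphic as
ind-schemes, and we may assume that $X$ and $Y$ are reduced.

Let $\xi,\eta$ be $\Frob$-divided objects over $X$, with fibres $m,m'$ at the
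base point. By Corollary~\ref{coro:torsor} they define a pointed torsor under
$\Aut(m)\times\Aut(m')$. Let $P$ be a full reduction of it, with group $G$, and
put $V=\Isom(m,m')$. Then $\Isom(\xi_n,\eta_n)=P_n\times^GV$. By
Lemma~\ref{lemma:sections} and Theorem~\ref{theo:full}, evaluation identifies
both $\Hom(\xi,\eta)$ and $\Hom(f^*\xi,f^*\eta)$ with $V^G(k)$.
\end{proof}

\begin{coro}\label{coro:field}
Let $X$ be a reduced, proper, simply connected $k$-scheme and $\sM$ an
admissible stack. Assume that $\sM$ is strongly admissible or that $X$ is
normal. Then each object of $\Fdiv(\sM)(X)$ comes from $\sM(k)$.
\end{coro}

\begin{proof}
By Corollary~\ref{coro:torsor}, we must trivialize a pointed $\Frob$-divided
torsor $P$ under $G=\Aut(m)$. Suppose first that $G$ is of finite type. We may
assume that $P$ is full. By Theorem~\ref{theo:full} for $e:\Spec k\to X$, the
trivial torsor $e^*P$ is full, so $G=1$.

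Otherwise $X$ is normal. The $P_n/G^0$ are torsors under a discrete group over
normal schemes, so their connected components are finite \'etale covers
(\cite{SGA3}, X.5.14). Hence they are trivial. Their sections through the base
point are compatible and reduce $P$ to $G^0$, which is of finite type.
\end{proof}

\subsection{The case of a noetherian base}\label{ss:base}

Let $S$ be a noetherian scheme of characteristic $p$. Let $X\to S$ be a proper,
flat, separable morphism of schemes with simply connected geometric fibres. All
the twists $X^{(n)}\to S$ have the same properties.

\begin{lemma}\label{lemma:rigid2}
Let $e$ be a section of $X\to S$ and $G$ a quasi-separated group algebraic
space, locally of finite type over $S$. Then for each $S$-scheme $T$, every
$T$-morphism $X_T\to G_T$ which is trivial along $e$ is trivial.
\end{lemma}

\begin{proof}
By \ref{noth:Weil}, these morphisms are represented by an algebraic space $K$,
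locally of finite type over $S$. By Lemma~\ref{lemma:rigid}, each geometric
fibre $K_{\bar s}$ has a single point. Its tangent space consists of the
elements of $H^0(X_{\bar s},\cO)\otimes{\rm Lie}(G_{\bar s})$ that vanish at
$e$, so it is zero. Hence $K\to S$ is unramified and universally injective,
that is, a monomorphism. It has a section, so it is an isomorphism.
\end{proof}

\begin{theo}\label{theo:base}
Let $\sM$ be an admissible stack over $S$. Assume that $\sM$ is strongly
admissible or that the geometric fibres of $X\to S$ are normal. Then
$\sM(S)\to\Fdiv(\sM)(X)$ is an equivalence.
\end{theo}

\begin{proof}
Step 1. Full faithfulness. Let $m,m'\in\sM(S)$ and $J=\Isom(m,m')$. It is
enough to see that each map $J(S)\to J(X^{(n)})$ is bijective. This is local
for the fppf topology on $S$, so we may assume that there is a section. Then it
follows from Lemma~\ref{lemma:rigid2} for $G=\Aut(m)$.

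By full faithfulness and descent in $\sM$, essential surjectivity is also
local. From now on we assume that $X\to S$ has a section $e$, and we fix an
$\Frob$-divided object $(\xi_n)$.

\smallskip

\noindent Step 2. If $S=\Spec R$, where $R$ is a finite local algebra over an
algebraically closed field $k$, then each $\xi_n$ comes from $\sM(R)$. Indeed,
for large $a$ the $a$-th power of the Frobenius of $R$ is the composite
\[
R\longrightarrow k\xrightarrow{\ \Frob_k^a\ }k\longrightarrow R.
\]
Put $X_1=(X\otimes_Rk)^{(a)}$. Then $X^{(a+i)}=X_1^{(i)}\otimes_kR$ for all
$i\ge0$, compatibly with relative Frobenius. So $(\xi_{a+i})_i$ is an
$\Frob$-divided object, over the $k$-scheme $X_1$, of the stack $\sM'$ of
Lemma~\ref{lemma:Res}. By Corollary~\ref{coro:field} it comes from
$\sM'(k)=\sM(R)$. This proves the claim for $n\ge a$, and pullback gives it for
$n<a$.

\smallskip

\noindent Step 3. The general case. Let $m=e^*\xi_0$. For an $S$-scheme $T$,
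let $H_n(T)$ be the set of isomorphisms $m\to\xi_n$ over $X^{(n)}_T$ which
restrict to the canonical one along $\Frob^n\circ e$. By \ref{noth:Weil}, $H_n$
is an algebraic space, locally of finite type over $S$. By
Lemma~\ref{lemma:rigid2}, $H_n\to S$ is a monomorphism; in particular $H_n$ is
a scheme.

Let $s\in S$ and $R_0=\cO_{S,s}/\mathfrak m_s^j$. Choose a coefficient field
$\kappa\subset R_0$ and put $R=R_0\otimes_\kappa\bar\kappa$. By Step~2, $\xi_n$
is constant over $R$. Normalizing a trivialization along $e$, we find that
$H_n(R)\ne\varnothing$. So $H_n\to S$ is an isomorphism over $R$, and over
$R_0$ by faithfully flat descent. As $s$ and $j$ are arbitrary, $H_n\to S$ is
surjective and induces isomorphisms of completed local rings. Being a
surjective \'etale monomorphism, it is an isomorphism.

Thus for each $n$ there is exactly one normalized isomorphism $m\to\xi_n$. By
uniqueness these are compatible with Frobenius, and $(\xi_n)$ comes from $m$.
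\end{proof}

\subsection{Applications and examples}\label{ss:examples}

The stack of proper, flat, finitely presented algebraic spaces is admissible
by~\ref{noth:Weil}. Theorem~\ref{theo:base} therefore gives:

\begin{coro}\label{coro:Ehresmann}
Let $X\to S$ be as in~\ref{ss:base}, with normal geometric fibres. Then
$V\mapsto(V\times_SX^{(n)})_n$ is an equivalence from the groupoid of proper
flat algebraic spaces over $S$ to the groupoid of $\Frob$-divided proper flat
algebraic spaces over $X$. \hfill $\square$
\end{coro}

Suppose that $X\to S$ is smooth. Then the morphisms $X\to X^{(n)}$ are
faithfully flat, and the schemes $X\times_{X^{(n)}}X$ are cofinal among the
infinitesimal neighbourhoods of the diagonal. By descent, an $\Frob$-divided
object of a stack is the same as an object with a stratification in the sense
of Grothendieck. So the corollary says that a stratified proper flat family
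over $X$ is a product. No polarization is needed, and the fibres may have
arbitrary singularities.

\begin{coro}
Let $X$ be a connected, reduced, proper scheme over an algebraically closed
field $k$, with finite fundamental group $\Gamma$. Then
$\sHom(B\Gamma,\sM)\simeq\Fdiv(\sM)(X)$ for every quasi-separated algebraic
stack $\sM$ over $k$.
\end{coro}

\begin{proof}
Let $\widetilde X$ be the universal cover. By \'etale descent,
$\Fdiv(\sM)(X)$ is the groupoid of $\Gamma$-equivariant objects of
$\Fdiv(\sM)(\widetilde X)\simeq\sM(k)$.
\end{proof}

\begin{remas}
(1) \'Etale covers are canonically $\Frob$-divided. So if the conclusion of
Theorem~B holds for a geometric fibre, then this fibre is simply connected.

\smallskip

\noindent (2) One of the two alternative assumptions in
Theorem~\ref{theo:base} is needed. Take a finite simplicial complex whose
fundamental group $\Gamma$ is nontrivial and has no nontrivial finite quotient,
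for instance Higman's group. Let $X$ be the union of the coordinate subspaces
of a projective space indexed by its faces. Torsors under discrete groups over
$X$ and over the complex correspond to each other. So $X$ is simply connected,
and yet it carries a nontrivial $\Frob$-divided object of the admissible stack
$B\Gamma$.

\smallskip

\noindent (3) Corollary~\ref{coro:Ehresmann} fails for non-proper families. The
complement of the diagonal in $\PP^1\times\PP^1$ is $\Frob$-divided over the
second factor, because open subschemes descend along Frobenius. It is affine,
so it is not a product with $\PP^1$.

\smallskip

\noindent (4) Theorem~B does not extend to 2-stacks. The $\Frob$-divided
$\GG_m$-gerbes over $\PP^1$ with trivial terms are classified by
$\lim^1\Pic((\PP^1)^{(n)})=\ZZ_p/\ZZ$, which is nonzero.
\end{remas}

\end{document}
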